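# Irreducible representations of $GL(X)$ in the Verlinde category by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Venkatesh's three theorems on representations of $GL(X)$ for $X\in\mathrm{Ver}_p$. The case of simple $X$ follows from the first fundamental theorem of invariant theory. The general case reduces to one identity for $2\times2$ block matrices. The proof also corrects the labelling in the original argument: a highest weight $E_1\boxtimes\dots\boxtimes E_n$ occurs for $GL(nL_i)$ exactly when every $E_j\otimes E_{j+1}^*$ is a polynomial representation.

## 1. Results

Let $\Bbbk$ be algebraically closed of characteristic $p>0$. Let $L_1=\mathbf 1,\dots,L_{p-1}$ be the simple objects of $\mathrm{Ver}_p$, and let $\pi$ be its fundamental group. For an affine group scheme $G$ in $\mathrm{Ver}_p$ with a homomorphism $\pi\to G$, let $\operatorname{Rep}G$ be the category of finite length representations on which $\pi$ acts canonically. Let $\operatorname{Irr}G$ be its set of simple objects up to isomorphism.

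As in [V], $SL(L_i)$ is the group scheme with coordinate algebra $\mathcal U(\mathfrak{sl}(L_i))^*$. The category $\mathrm{Ver}_p^+(SL_i)$ is the semisimplification of the category of tilting $SL_i$-modules with trivial central character.

**Theorem A** (the three main theorems of [V]).

1. $GL(L_i)\cong\mathbb G_m\times SL(L_i)$, and $\operatorname{Rep}SL(L_i)\simeq\mathrm{Ver}_p^+(SL_i)$.
2. $\operatorname{Irr}GL(nL_i)$ is in bijection with the set $W$ of tuples $(\lambda,S_1,\dots,S_n)$, where $\lambda$ is a dominant weight of $GL_n$ and the $S_j$ are simple objects of $\mathrm{Ver}_p^+(SL_i)$.
3. If $X=\bigoplus_i n_iL_i$, then $\operatorname{Irr}GL(X)$ is in bijection with $\prod_i\operatorname{Irr}GL(n_iL_i)$.

### Previous work

Venkatesh's argument rests on his theory of Harish-Chandra pairs in $\mathrm{Ver}_p$ [V′], including its PBW and integrability theorems. Part (1) also uses the fusion rules, to show that $\mathrm{Ver}_p^+(SL_i)$ has no nontrivial proper tensor subcategory. Part (2) uses Verma modules over the distribution algebra, and part (3) uses parabolic induction.

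Utiralova [U] reproved (1) by means of fibre functors, in the form $\operatorname{Rep}GL(L_i)\simeq\mathrm{Ver}_p(GL_i)$. Coulembier, Etingof and Newton [CEN, §3] relate $\mathrm{Ver}_p(G)$ to Lie algebras in $\mathrm{Ver}_p$ for general simple $G$. For (2) and (3), the later accounts that I know [K, U] follow [V].

### What is new

Write $X=X_1\oplus\dots\oplus X_r$, where each $X_j$ is one of the $L_i$ and equal summands are adjacent. Put
$$G=GL(X),\qquad T=\prod_jGL(X_j),\qquad \gamma(t)=\operatorname{diag}(t^r,t^{r-1},\dots,t).$$
The cocharacter $\gamma$ grades every representation $M\ne0$ of $G$. Let $M^+$ be its nonzero component of highest degree, which is a representation of $T$.

For a simple object $L$, call a representation $P$ of $GL(L)$ *polynomial* if the action map $GL(L)\to\mathfrak{gl}(P)$ extends to a morphism of schemes $\mathfrak{gl}(L)\to\mathfrak{gl}(P)$.

**Theorem B.** The map $M\mapsto M^+$ is a bijection from $\operatorname{Irr}G$ onto the set of $E_1\boxtimes\dots\boxtimes E_r$, with $E_j\in\operatorname{Irr}GL(X_j)$, such that
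$$E_j\otimes E_{j+1}^*\ \text{ is polynomial whenever }X_j=X_{j+1}.\tag{$*$}$$

Theorem B gives A(2) and A(3) at once, with explicit bijections. Section 7 rewrites $(*)$ as linear inequalities. To my knowledge, this criterion and the correction below are new.

The proof needs no Harish-Chandra pairs, Verma modules or integrability theorem, and it quotes no result of [V] or [V′]. The fusion rules are used only in the supplementary Section 7. Lie algebras appear only to match the definition of $SL(L_i)$ above.

Section 5 adapts Chevalley's big cell argument for reductive groups [J, II.2]. Tannakian reconstruction was already used for A(1) in [V, U], and I claim no priority for that idea.

### A correction

The argument in §5 of the arXiv version of [V] asserts more than A(2). It asserts that every $(\lambda,S_1,\dots,S_n)\in W$, read as a representation of $T=(\mathbb G_m\times SL(L_i))^n$, is itself the highest weight of a simple representation. This labelling is also quoted in [K, §2.5]. **It is false for $2\le i\le p-2$.**

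To see this, take $n=2$, $\lambda=0$ and a simple $S\not\cong\mathbf 1$ in $\mathrm{Ver}_p^+(SL_i)$, such as the adjoint object. Suppose $M$ is simple with $M^+\cong S\boxtimes\mathbf 1$. The scalars act trivially on $M$, so the weights of $\mathbb G_m^2$ on $M$ have the form $(-l,l)$ with $l\ge0$. The permutation matrix in $GL_2(\Bbbk)\subset G(\Bbbk)$ reverses these weights, so only $l=0$ occurs and $M=M^+$. The same matrix then gives $S\boxtimes\mathbf 1\cong\mathbf 1\boxtimes S$, a contradiction.

The gap is in the proposition of [V, §5] on restriction to $GL_n$. Its proof asserts that the radical of the ordinary Verma module generates a proper submodule of the generalized Verma module. However, the nontrivial isotypic part of $\mathfrak{gl}(nL_i)$ contains raising operators, and these can lead back to the highest weight.

Statement A(2) itself is true, but the bijection must shift $\lambda$. We give the shift in Section 6.

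## 2. Conventions and quoted results

"Algebra" means commutative algebra in the ind-completion of $\mathrm{Ver}_p$. We identify affine schemes with their functors of points.

An object $M$ is an affine scheme with $\mathcal O(M)=\operatorname{Sym}(M^*)$ and $M(A)=\operatorname{Hom}(\mathbf 1,A\otimes M)$. Subobjects and morphisms are determined by their points, so we may compute with elements. A *function* on an affine scheme $Z$ with values in $M$ is a morphism $Z\to M$, that is, an element of $M(\mathcal O(Z))$.

The $A$-points of $\mathfrak{gl}(M)=M\otimes M^*$ are the $A$-linear endomorphisms of $A\otimes M$, and $GL(M)(A)$ consists of the invertible ones. A point $z\in\pi(A)$ is a tensor automorphism $(z_M)$ of the functor $M\mapsto A\otimes M$. The map $\pi\to G$ is $z\mapsto z_X$, and it lands in $T$.

We use three standard results, all older than [V].

**(F1) Verlinde categories** ([GK, GM]; see also [O, §4.3] and [CEN, §3.2]). For $1\le i<p$, let $\mathcal V_i=\mathrm{Ver}_p(GL_i)$ be the category of tilting $GL_i$-modules modulo negligible morphisms. It is a semisimple symmetric tensor category. Every object is a summand of a sum of *words*, meaning tensor products of copies of the standard object $V$ and of $V^*$. The centre of $GL_i$ grades $\mathcal V_i$ by *degree*, and the degree zero part is $\mathrm{Ver}_p^+(SL_i)$. Restriction to a principal $SL_2$ gives a symmetric tensor functor $F:\mathcal V_i\to\mathrm{Ver}_p$ with $F(V)=L_i$.

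These facts are often stated for $SL_i$. They pass to $GL_i$ because indecomposable tilting $GL_i$-modules restrict to indecomposable tilting $SL_i$-modules.

**(F2) The first fundamental theorem** [DP]. In every characteristic, $\operatorname{End}_{GL_i}(V^{\otimes d})$ is spanned by the permutations of the factors.

**(F3) Tannakian reconstruction** [D, §8, Théorème 8.17]. Let $F:\mathcal D\to\mathrm{Ver}_p$ be an exact symmetric tensor functor from a symmetric tensor category. Let $H(A)$ be the group of tensor automorphisms of $A\otimes F(-)$. Then $H$ is an affine group scheme and $F$ induces an equivalence $\mathcal D\simeq\operatorname{Rep}H$. If $\mathcal D$ is semisimple, matrix coefficients identify $\mathcal O(H)$ with $\bigoplus_P F(P)^*\otimes F(P)$, where $P$ runs over the simple objects.

## 3. The diagonal subgroup

**Proposition 1.** The functor $F$ induces an equivalence $\mathcal V_i\simeq\operatorname{Rep}GL(L_i)$. Moreover, $\operatorname{Rep}T$ is semisimple, and $\boxtimes$ identifies $\prod_j\operatorname{Irr}GL(X_j)$ with $\operatorname{Irr}T$.

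*Proof.* By (F1), a tensor automorphism of $A\otimes F(-)$ is determined by its value on $V$, which is an element $g\in GL(L_i)(A)$.

Conversely, any such $g$ acts on the image of each word, by $g$ on the factors $V$ and by the contragredient on the factors $V^*$. These operators commute with permutations, evaluations and coevaluations. By (F2) and duality, those generate all morphisms between words. So the operators are natural, and they extend to sums and summands to give a tensor automorphism.

Hence the group in (F3) is $GL(L_i)$, which proves the first claim.

Now let $X_j=L_{i_j}$. A tensor automorphism of the product functor $\mathcal V_{i_1}\boxtimes\dots\boxtimes\mathcal V_{i_r}\to\mathrm{Ver}_p$ is a tuple of tensor automorphisms of its factors. So its group is $T$, and (F3) gives the second claim. ∎

From now on we identify $\mathcal V_i$ with $\operatorname{Rep}GL(L_i)$. The next lemma is known (see [EOV, Proposition 2.4] and [CEN, §2.3]); we include a proof.

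**Lemma 2.**

(a) If $i\ge2$, then $\operatorname{Sym}^dL_i=0$ for $d>p-i$.

(b) The category $\mathcal V_i$ contains an invertible object $\chi$ of degree $1$.

*Proof.* For $i=1$ take $\chi=V$. Let $i\ge2$ and put $m=p-i$.

(a) Since $m+1<p$, the object $\operatorname{Sym}^{m+1}V$ is the image of the symmetrizing idempotent. By (F2) its endomorphisms are scalars, so it is simple or zero. Its dimension is $\binom p{m+1}=0$ in $\Bbbk$, whereas simple objects of a semisimple tensor category have nonzero dimension. So it vanishes, as do all higher symmetric powers. Now apply $F$.

(b) The object $\psi=\operatorname{Sym}^mV$ has dimension $\binom{p-1}m\neq0$. By the vanishing just proved,
$$\psi\otimes\psi=\operatorname{Sym}^{2m}(V\oplus V).$$
The ordinary group $GL_2$ acts on this object with the single weight $(m,m)$, and hence by $\det^m$. In particular the braiding of $\psi\otimes\psi$, which is the action of the permutation matrix, is $\pm1$.

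Transposing the second factor shows that the identity of $\psi\otimes\psi^*$ is $\pm\,\mathrm{coev}\circ\mathrm{ev}$. It therefore factors through $\mathbf 1$, so $\psi$ is invertible. The invertible objects $\psi$ and $\det=\Lambda^iV$ have coprime degrees $p-i$ and $i$. A suitable product of their powers has degree $1$. ∎

## 4. Functions on $GL(X)$, and the proof of A(1)

We first show that a function on $G$ is just a tuple of ordinary functions on $\prod_iGL_{n_i}$. The underlying product decomposition also appears in [V, §3].

Write $\mathfrak{gl}(X)=\operatorname{End}(X)\oplus Y$, where $Y$ has no summand $\mathbf 1$, and put $N=\operatorname{Sym}(Y^*)$. By Lemma 2(a), $N$ has finite length and its augmentation ideal is nilpotent.

For $g\in\mathfrak{gl}(X)(A)$, let $\bar g$ be its component in $\operatorname{End}(X)$. This is an ordinary $r\times r$ matrix over the commutative ring $A_0=\operatorname{Hom}(\mathbf 1,A)$. It is block diagonal, with blocks of sizes $n_i$.

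The difference $g-\bar g$ vanishes modulo a nilpotent ideal of $A$, so $g$ is invertible if and only if $\bar g$ is. Also, $\bar g\,g'=1$ implies $\bar g\,\overline{g'}=1$. Hence
$$g\text{ is invertible}\iff\det\bar g\in A_0^\times.\tag{1}$$
Therefore $\mathcal O(G)=R\otimes N$, where $R=\Bbbk[\prod_iGL_{n_i}]$ is an ordinary unique factorization domain.

For $0\ne h\in R$, let $G_h\subset G$ be the open subscheme where $h(\bar g)$ is invertible. Then $\mathcal O(G_h)=R[h^{-1}]\otimes N$, and the functions $G_h\to M$ form the space $R[h^{-1}]\otimes_\Bbbk M(N)$. After choosing a basis of $M(N)$, such a function is a finite tuple of elements of the fraction field of $R$. We call it *regular on* $G_{h'}$ if these elements lie in $R[h'^{-1}]$. Two facts follow.

- **Density.** A function on $G$ is determined by its restriction to $G_h$. This remains true after base change to any algebra $A$, since $\mathcal O(G)\to\mathcal O(G_h)$ is injective and $\otimes$ is exact.
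- **Extension.** If a function is regular on $G_{h_1},\dots,G_{h_s}$ and $\gcd(h_1,\dots,h_s)=1$, then it is regular on $G$. Indeed, $\bigcap_jR[h_j^{-1}]=R$.

**Proof of A(1).** Let $X=L=L_i$, so that $Y=\mathfrak{sl}(L)$. The group $GL(L)$ acts on the invertible object $\chi$ by a character, and this character restricts to the identity on the central subgroup $\mathbb G_m$. If $K$ is its kernel, then
$$GL(L)=\mathbb G_m\times K.$$
Equip $K$ with the map $\pi\to GL(L)\to K$. Then $\operatorname{Rep}K$ is the degree zero part of $\operatorname{Rep}GL(L)$, which is $\mathrm{Ver}_p^+(SL_i)$ by Proposition 1.

It remains to identify $K$ with $SL(L)$. Its Lie algebra is the kernel of a nonzero map $\mathfrak{gl}(L)\to\mathbf 1$, so it is $Y$. The map $g\mapsto\bar g^{-1}g$ is an isomorphism of pointed schemes $K\to1+Y$, so $\mathcal O(K)\cong N$ as augmented algebras. The natural Hopf algebra map $\mathcal U(Y)\to\mathcal O(K)^*$ is filtered, and it induces
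$$\operatorname{Sym}(Y)\twoheadrightarrow\operatorname{gr}\mathcal U(Y)\longrightarrow\operatorname{Sym}(Y^*)^*.$$
The composite is the symmetrization map, which is the tensor product of the symmetrization maps of the simple summands of $Y$. Each of these is an isomorphism, because by Lemma 2(a) only degrees less than $p$ occur. Thus $\mathcal U(Y)\cong\mathcal O(K)^*$, and $K\cong SL(L)$. ∎

## 5. Proof of Theorem B

Let $U^+$ and $U^-$ be the groups of upper and lower unitriangular block matrices in $G$. Let $\delta_j\in R$ be the $j$-th leading principal minor of $\bar g$. By (1), the upper left $j\times j$ corner of $g$ is invertible exactly when $\delta_j(\bar g)$ is. Gaussian elimination therefore shows that
$$\Omega:=G_{\delta_1\cdots\delta_{r-1}}\cong U^-\times T\times U^+$$
through a unique factorization $g=u^-\,\tau(g)\,u^+$.

For $E\in\operatorname{Irr}T$, with action $\rho_E$, define
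$$f_E:\Omega\to\mathfrak{gl}(E),\qquad f_E(g)=\rho_E(\tau(g)).$$
Theorem B is the combination of Proposition 1 and the next two propositions.

**Proposition 3.** The map $M\mapsto M^+$ is a bijection from $\operatorname{Irr}G$ onto the set of $E\in\operatorname{Irr}T$ for which $f_E$ is regular on $G$.

*Proof.* For a point $u$ of $U^+$, the matrix $\gamma(t)u\gamma(t)^{-1}$ is polynomial in $t$ and equals $1$ at $t=0$. So in any representation $M$, the operator $u-1$ strictly raises $\gamma$-degrees. Likewise $u-1$ strictly lowers them for $u$ in $U^-$. Hence $U^+$ fixes $M^+$ pointwise, and the projection $M\to M^+$ is $U^-$-invariant.

For $E\in\operatorname{Irr}T$, define the induced representation
$$I(E)=\{\phi\in\mathcal O(G)\otimes E:\ \phi(u^-tg)=t\,\phi(g)\text{ for }u^-\in U^-,\ t\in T\}.$$
Formally, this is the equalizer of two maps $\mathcal O(G)\otimes E\to\mathcal O(U^-T\times G)\otimes E$. The group $G$ acts on it by right translation. Like every comodule, it is the union of its finite length subrepresentations.

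These subrepresentations lie in $\operatorname{Rep}G$. Indeed, the canonical action of $z\in\pi(A)$ on $\mathcal O(G)\otimes E$ is
$$(z\phi)(g)=z_E\,\phi(z_X^{-1}gz_X),$$
as one checks on the matrix coefficients $X^*\otimes X$. Since $z_X\in T(A)$ acts on $E$ by $z_E$, this equals $\phi(gz_X)$ when $\phi\in I(E)$.

*Step 1: if $I(E)\neq0$, then $f_E$ is regular, and $I(E)$ has a unique simple subrepresentation $D(E)$, with $D(E)^+\cong E$.*

Let $M\subset I(E)$ be any nonzero subrepresentation of finite length. A point $\phi$ of $M^+$ is fixed by $U^+$, so
$$\phi(g)=f_E(g)\,\phi(1)\qquad(g\in\Omega).\tag{2}$$
By density, the $T$-map $M^+\to E$, $\phi\mapsto\phi(1)$, is injective. Since $E$ is simple, it is an isomorphism. By (2), its inverse $E\to M^+\subset\mathcal O(G)\otimes E$ extends $f_E$ to $G$.

This extension is unique, so its image $M^+$ does not depend on $M$. Thus any two nonzero subrepresentations of $I(E)$ intersect nontrivially, and there is exactly one simple one.

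*Step 2: if $f_E$ is regular, then $I(E)\ne0$.*

The identity $f_E(u^-tg)=\rho_E(t)f_E(g)$ holds on $\Omega$, and hence on $G$ by density. So the functions $g\mapsto f_E(g)v$, for $v\in E$, lie in $I(E)$. They are not all zero, since $f_E(1)=1$.

*Step 3: every $M\in\operatorname{Irr}G$ is some $D(E)$.*

Choose a simple $T$-quotient $E$ of $M^+$, and let $q:M\to M^+\to E$ be the composite. Then $v\mapsto(g\mapsto q(gv))$ is a nonzero $G$-map $M\to I(E)$. So $M\cong D(E)$.

By the three steps, $E\mapsto D(E)$ is inverse to $M\mapsto M^+$. ∎

**Proposition 4.** For $E=E_1\boxtimes\dots\boxtimes E_r\in\operatorname{Irr}T$, the function $f_E$ is regular on $G$ if and only if $(*)$ holds.

*Proof.* Let $\rho_j$ be the action on $E_j$. When $X_j=X_{j+1}=L$, put
$$\Phi_j(a)=\rho_j(a)\otimes\rho_{j+1}(a^{-1})\qquad(a\in GL(L)).$$
Transposing the second factor turns $\Phi_j(a)$ into the action of $a$ on $E_j\otimes E_{j+1}^*$. So $(*)$ says exactly that each $\Phi_j$ extends to $\mathfrak{gl}(L)$.

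*Necessity.* For $a\in\mathfrak{gl}(L)$, let $w(a)$ be the identity matrix with the block
$$\begin{pmatrix}a&-1\\1&0\end{pmatrix}$$
placed in rows and columns $j,j+1$. It is invertible for every $a$. When $a$ is invertible, $w(a)\in\Omega$ and $\tau(w(a))=(1,\dots,a,a^{-1},\dots,1)$. Hence $f_E(w(a))=1\otimes\Phi_j(a)\otimes1$. If $f_E$ is regular on $G$, the left side is defined on all of $\mathfrak{gl}(L)$, so $\Phi_j$ extends.

*Sufficiency for $X=L\oplus L$.* Write $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Then $\Omega=G_{\bar a}$ and $\tau(g)=(a,\ d-ca^{-1}b)$.

On $G_{\bar c}$ the entry $c$ is invertible. So is $e=ac^{-1}d-b$, because row and column operations take $g$ to $\begin{pmatrix}0&-e\\c&0\end{pmatrix}$. On $G_{\bar a\bar c}$ we have
$$d-ca^{-1}b=c\,a^{-1}e,$$
and therefore
$$f_E(g)=\bigl(1\otimes\rho_2(c)\bigr)\ \Phi_1(a)\ \bigl(1\otimes\rho_2(e)\bigr).$$
By $(*)$, the right side is regular on $G_{\bar c}$. Since $\bar a$ and $\bar c$ are coprime, $f_E$ is regular on $G$.

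*Sufficiency in general.* For $r\le1$ there is nothing to prove. If $X_j\ne X_{j+1}$, then $\delta_j$ is a product of determinants of whole blocks of $\bar g$, so it is a unit of $R$. Otherwise it is a unit times a proper leading minor of one block. These minors are distinct irreducible polynomials, so the $\delta_j$ are pairwise coprime.

The elements $h_j=\delta_1\cdots\delta_{r-1}/\delta_j$, for $1\le j<r$, therefore have greatest common divisor $1$. It suffices to show that $f_E$ is regular on each $G_{h_j}$.

If $X_j\ne X_{j+1}$, then $G_{h_j}=\Omega$. If $X_j=X_{j+1}=L$, perform Gaussian elimination on $G_{h_j}$, treating $X_j\oplus X_{j+1}$ as one block. The diagonal factor consists of morphisms
$$\tau_l:G_{h_j}\to GL(X_l)\quad(l\ne j,j+1),\qquad\sigma:G_{h_j}\to GL(L\oplus L).$$
On $\Omega$, completing the elimination inside $\sigma(g)$ gives
$$f_E(g)=\bigotimes_{l<j}\rho_l(\tau_l(g))\ \otimes\ f_{E_j\boxtimes E_{j+1}}(\sigma(g))\ \otimes\bigotimes_{l>j+1}\rho_l(\tau_l(g)).$$
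By the previous case, the right side is regular on $G_{h_j}$. ∎

## 6. Proofs of A(2) and A(3)

**Proof of A(3).** Condition $(*)$ only relates positions in the same isotypic component of $X$. By Theorem B, concatenation of highest weights is therefore a bijection
$$\prod_i\operatorname{Irr}GL(n_iL_i)\to\operatorname{Irr}GL(X).\qquad∎$$

**Proof of A(2).** Let $L=L_i$. By Proposition 1 and Lemma 2(b), each simple representation of $GL(L)$ is uniquely $\chi^d\otimes S$, with $d\in\mathbb Z$ and $S$ simple in $\mathrm{Ver}_p^+(SL_i)$. For two such objects $S,S'$, put
$$Q(S,S')=\{d\in\mathbb Z:\ \chi^d\otimes S\otimes S'^*\text{ is polynomial}\}.$$
Restricting to scalar matrices shows that $Q(S,S')\subset\mathbb Z_{\ge0}$.

This set contains all large integers. Indeed, take $X=L$ in Section 4. The matrix coefficients of a representation of degree $d$ lie in $\bigoplus_l\bar g^{\,d-l}\operatorname{Sym}^l(Y^*)$. No negative power of $\bar g$ occurs once $d$ is at least the top degree of $N$.

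Let $\nu_{S,S'}:\mathbb Z_{\ge0}\to Q(S,S')$ be the increasing bijection. Given $(\lambda,S_1,\dots,S_n)\in W$, define $\mu\in\mathbb Z^n$ by
$$\mu_n=\lambda_n,\qquad\mu_j-\mu_{j+1}=\nu_{S_j,S_{j+1}}(\lambda_j-\lambda_{j+1}).$$
For fixed $S_1,\dots,S_n$, this matches the dominant $\lambda$ bijectively with the $\mu$ for which the objects $E_j=\chi^{\mu_j}\otimes S_j$ satisfy $(*)$. By Theorem B,
$$(\lambda,S_1,\dots,S_n)\longmapsto D\bigl((\chi^{\mu_1}\otimes S_1)\boxtimes\dots\boxtimes(\chi^{\mu_n}\otimes S_n)\bigr)$$
is a bijection $W\to\operatorname{Irr}GL(nL)$. ∎

For $i=1$ or $p-1$ we have $N=\mathbf 1$, so $\mu=\lambda$. This recovers the usual classification for $GL_n$ and $GL(m|n)$.

## 7. The criterion as inequalities

This section is not needed for Theorems A and B. Put $m=p-i$. We use the following standard description of $\mathcal V_i$ ([GK, GM]; for the rule for $\psi$, see also [CEN, §3.3] and [K, §2.2]).

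The simple objects are the $V_\alpha$, where $\alpha\in\mathbb Z^i$ is *admissible*, meaning $\alpha_1\ge\dots\ge\alpha_i\ge\alpha_1-m$. Extend $\alpha$ to all integer indices by $\alpha_{j+i}=\alpha_j-m$. Admissibility then says that the extended sequence is weakly decreasing. The rules are:

- $V\otimes V_\alpha$ is the sum of those $V_{\alpha+\varepsilon_j}$, $1\le j\le i$, for which $\alpha+\varepsilon_j$ is admissible.
- $V_\alpha^*=V_{(-\alpha_i,\dots,-\alpha_1)}$.
- Tensoring with $\det$ replaces $(\alpha_j)$ by $(\alpha_j+1)$.
- Tensoring with $\psi=\operatorname{Sym}^mV$ replaces $(\alpha_j)$ by $(\alpha_{j-1})$.

**Proposition 5.** The representation $V_\alpha\otimes V_\beta^*$ is polynomial if and only if
$$\alpha_i\ge\beta_1,\qquad\text{or}\qquad\alpha_j-\beta_{j+1}\ge p-i\ \text{ for some }1\le j<i.$$

*Proof.* We begin with two observations.

First, $V_\beta$ is a summand of some $V_\alpha\otimes V^{\otimes d}$ if and only if $\alpha\le\beta$ termwise. Necessity is clear from the first rule. For sufficiency, suppose $\alpha\le\beta$ and $\alpha_j<\beta_j$. Let $l$ be the least integer with $\alpha_l=\alpha_j$. Then $\alpha_{l-1}>\alpha_l$ and $\alpha_l<\beta_j\le\beta_l$. Adding $1$ at all indices congruent to $l$ modulo $i$ gives an admissible weight that is still $\le\beta$. Now induct.

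Second, $V_\alpha$ is polynomial if and only if $\alpha_i\ge0$. Indeed, by (F3) and the proof of Proposition 1, $\mathcal O(GL(L_i))$ is the direct sum of the matrix coefficient objects of the $V_\alpha$. Its subalgebra $\mathcal O(\mathfrak{gl}(L_i))$ is the sum of the matrix coefficient objects of the $V^{\otimes d}$. So $V_\alpha$ is polynomial exactly when it occurs in some $V^{\otimes d}$, and the first observation applies.

In terms of extended sequences, the stated condition says that $\alpha_{j+i-1}\ge\beta_j$ for some $j\in\mathbb Z$.

Suppose this holds. Tensoring $V_\alpha$ and $V_\beta$ with the same invertible object does not change $V_\alpha\otimes V_\beta^*$. Using $\psi$ we may assume $j=1$, and using $\det$ we may then assume $\alpha_i\ge0\ge\beta_1$. Now $V_\alpha$ and $V_\beta^*$ are both polynomial, and so is their tensor product.

Suppose instead that $\alpha_{j+i-1}+1\le\beta_j$ for all $j$. The left side is the weight of $\theta\otimes V_\alpha$, where $\theta=\det\otimes\,\psi^{1-i}$. So $V_\beta$ is a summand of $\theta\otimes V_\alpha\otimes V^{\otimes d}$ for some $d$. Equivalently, $\theta^{-1}$ is a summand of $V_\alpha\otimes V_\beta^*\otimes V^{\otimes d}$. The weight of $\theta^{-1}$ has $i$-th entry $-1$, so $\theta^{-1}$ is not polynomial. Hence $V_\alpha\otimes V_\beta^*$ is not polynomial. ∎

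Thus the highest weights of $GL(nL_i)$ are exactly the $n$-tuples of admissible weights in which each consecutive pair satisfies the condition of Proposition 5.

## References

- [CEN] K. Coulembier, P. Etingof, J. Newton, *Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups*, arXiv:2502.10598.
- [D] P. Deligne, *Catégories tannakiennes*, in The Grothendieck Festschrift II, Birkhäuser, 1990, 111–195.
- [DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976), 330–354.
- [EOV] P. Etingof, V. Ostrik, S. Venkatesh, *Computations in symmetric fusion categories in characteristic $p$*, Int. Math. Res. Not. (2017).
- [GK] S. Gelfand, D. Kazhdan, *Examples of tensor categories*, Invent. Math. 109 (1992), 595–617.
- [GM] G. Georgiev, O. Mathieu, *Fusion rings for modular representations of Chevalley groups*, Contemp. Math. 175 (1994), 89–100.
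- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
- [K] A. S. Kannan, *The Steinberg tensor product theorem for general linear group schemes in the Verlinde category*, arXiv:2404.02786.
- [O] V. Ostrik, *On symmetric fusion categories in positive characteristic*, Selecta Math. 26 (2020).
- [U] A. Utiralova, *The highest weight theory for representations of general linear groups in the Verlinde categories in positive characteristic*, arXiv:2501.15778.
- [V] S. Venkatesh, *Representations of general linear groups in the Verlinde category*, arXiv:2203.03158.
- [V′] S. Venkatesh, *Harish-Chandra pairs in the Verlinde category in positive characteristic*, arXiv:1909.11240.
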